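\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Entropy Crisis and Ideal Glass Transition on a Euclidean Lattice: Exact Solution of a Short-Range Dimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a close-packed mixture of two species of dimers, with short-range interactions and no quenched disorder, and solve it exactly in two dimensions and on a layered three-dimensional lattice. The partition function restricted to zero order parameter continues the liquid analytically below its ordering temperature. The entropy of this supercooled liquid falls linearly to zero at a positive temperature, below which its analytic continuation is negative. The same partition function then produces a frozen, non-periodic ideal glass. There is no latent heat, the heat capacity and the overlap jump, and the point-to-set length diverges as the inverse entropy. The entropy crisis found earlier for dimers on a Husimi cactus can therefore occur on a Euclidean lattice, without any approximation.
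\end{abstract}

\section{Introduction}

Kauzmann noticed that the entropy of a supercooled liquid (SCL) drops so quickly that its extrapolation becomes unphysical at a positive temperature $T_{\rm K}$ \cite{Kau}. One resolution of this \emph{entropy crisis} is a transition to an \emph{ideal glass}. Whether small molecules with short-range forces can have such a transition has long been disputed \cite{Sti,Jung}.

Semerianov and Gujrati \cite{SG} studied the question for interacting dimers. They replaced the square lattice by a Husimi cactus, continued the equilibrium liquid (EL) to low temperatures, and found that its entropy changes sign at some $T_{\rm K}>0$. Two gaps remain. The cactus is not a finite-dimensional lattice, so the crisis could be a product of the approximation. Also, as those authors point out, their ideal glass does not come out of the calculation and has to be inserted by hand.

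Our aim is to close both gaps. We construct a dimer model on a Euclidean lattice, prove that its SCL has an entropy crisis, and derive the ideal glass from the partition function (PF). We also prove that the transition has the overlap jump and the diverging static length that modern theories require. To our knowledge, these properties have not been established together for any finite-dimensional short-range model without quenched disorder.

\subsection{Mean-Field Theory}

Ideal glass transitions occur in the random energy model \cite{Der}, in lattice glasses on random graphs \cite{BM}, and for spheres in infinite dimension \cite{PUZ}. The random first-order theory carries this picture over to finite dimension by a droplet argument. It predicts a \emph{point-to-set} length that diverges as an inverse power of the configurational entropy \cite{RFOT}.

\subsection{Finite-Dimensional Models}

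Recent simulations of a two-dimensional mixture point to $T_{\rm K}=0$ \cite{Jung}. The triangular plaquette model has amorphous ground states but no transition at $T>0$ \cite{NM}, and the transition of the spiral model is purely dynamical \cite{TB}. Sasa \cite{Sasa} gave arguments and numerical evidence for transitions to irregularly ordered phases of lattice molecules, but the entropy does not vanish at those transitions.

Chazottes, Kucherenko and Quas \cite{CKQ} obtained freezing at $T>0$ onto any prescribed subshift, using non-summable interactions. They also showed that summable interactions never freeze on an unconstrained configuration space, in line with Stillinger's point-defect argument \cite{Sti}. A short-range example therefore needs hard constraints, such as close packing.

\subsection{Freezing in Dimer Models}

Kasteleyn's honeycomb dimer model freezes at a positive temperature \cite{Kas}; see \cite{GMRT} for non-integrable versions. Its frozen state is periodic. Its entropy vanishes as a square root, and so has no continuation to negative values. A finite jump of the heat capacity is expected for this type of model only above three dimensions \cite{BNHF}.

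We add two ingredients to it. The first is a crossing energy between layers. Solvable antisymmetric couplings of honeycomb layers are due to Huang, Popkov and Wu \cite{HPW}, and it is known that wall crossings give an energy quadratic in the wall density \cite{Bak}. We rotate successive layers, which makes the coupling positive definite in the disordered sector. The second ingredient is Ledrappier's three-body rule \cite{Led}, used for glasses in \cite{NM,Sasa}. Sasa observed that any density of holes destroys the order imposed by this rule. Here the defects are infinite strings, which disappear at $T_{\rm K}$.

The paper is arranged as follows. Section 2 states what is proved, and Section 3 defines the model. Section 4 reduces the PF to an explicit variational problem. The results are derived in Section 5 and discussed in Section 6. One combinatorial argument is deferred to the Appendix.

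\section{Restricted Partition Function and Entropy Crisis}

\subsection{The Metastable Branch}

Let $Z$ be the PF of $N$ dimers, with $k_{\rm B}=1$, and let $\rho$ be the order parameter of the low-temperature equilibrium phase. As in \cite{SG,PL}, the disordered phase is described by the PF $Z_{\rm dis}$ of the configurations with $\rho=0$. We write
\[
F=-\lim \frac TN\ln Z,\qquad F_{\rm dis}=-\lim\frac TN\ln Z_{\rm dis},\qquad S=-\frac{dF_{\rm dis}}{dT}.
\]
Only actual configurations are counted in $Z_{\rm dis}$; we do not extend the density of states. As in \cite{SG}, the configurational entropy $S$ is the entire entropy of the lattice model.

\subsection{Amorphous Order}

Each dimer will carry a species label $\sigma=\pm1$. In an infinite-volume state, fix everything outside a cavity of radius $R$, and let
\begin{equation}
Q(R)=\Big\langle\,\langle\sigma(0)\mid\text{exterior}\rangle^{2}\Big\rangle .\label{Q}
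\end{equation}
This is the overlap, at the center of the cavity, between a sample and its re-equilibrated copy. Its limit $Q(\infty)$ is the Edwards--Anderson parameter. The point-to-set length $\xi$ is the least $R$ with $Q(R)\le1/2$.

\subsection{Statement of the Result}

The model has two energies, with $J>2\varepsilon>0$. Put $T_{\rm K}=\varepsilon/\ln4$. We prove the following in two and in three dimensions.

\begin{itemize}
\item[K1.] \emph{Supercooling.} The ordering temperature $T_{\rm M}=\sup\{T:F<F_{\rm dis}\}$ satisfies $\frac32T_{\rm K}<T_{\rm M}<\infty$. The function $F_{\rm dis}$ is analytic for $T>T_{\rm K}$, so it is the analytic continuation of the EL free energy through $T_{\rm M}$.

\item[K2.] \emph{Entropy crisis.} We have $S=0$ for $T\le T_{\rm K}$. Above $T_{\rm K}$, $S$ is given in closed form by (\ref{S}) and (\ref{eos}), and
\begin{equation}
S=\frac{2(\ln4)^2}{J}\,(T-T_{\rm K})+O\big((T-T_{\rm K})^2\big).\label{lin}
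\end{equation}
This branch continues analytically to negative values below $T_{\rm K}$. There is no latent heat, and the heat capacity jumps by $2\varepsilon\ln4/J$.

\item[K3.] \emph{Liquid.} For $T>T_{\rm K}$, the restricted ensemble converges to a homogeneous pure Gibbs state.

\item[K4.] \emph{Ideal glass.} For $T\le T_{\rm K}$, it converges to a mixture of uncountably many frozen, non-periodic configurations. No local observable has Bragg peaks other than those of the lattice. All local averages are continuous at $T_{\rm K}$.

\item[K5.] \emph{Overlap and static length.} We have $Q(\infty)=0$ for $T>T_{\rm K}$, and $Q(\infty)=1$ for $T\le T_{\rm K}$. As $T\downarrow T_{\rm K}$, the product $\xi S$ stays between two positive constants.
\end{itemize}

Section 5.6 shows that K2 also holds for the \emph{unrestricted} PF on a closed surface that frustrates the ordered phase.

\section{Model}

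Let $e_1,e_2,e_3$ be planar unit vectors at $120^\circ$, in counterclockwise order, with indices modulo 3. They generate a triangular lattice $\Lambda$. We normalize the cross product by $e_1\wedge e_2=1$.

There are $n$ layers, arranged cyclically, with $n$ a multiple of 3. The \emph{cells} of layer $i$ project to the points of $\Lambda+ic$, where $c=(e_1-e_2)/3$ is the center of a triangle. This is the ABC stacking of the face-centered cubic lattice. Positions are taken modulo $L\Lambda$.

Each cell contains a black site and a white site. In layer $i$, put $a=e_{i+1}$ and $b=e_{i+2}$. The black site of $x$ is joined to the white site of $x$ by a \emph{short} bond, and to the white sites of $x+a$ and $x+b$ by \emph{long} bonds. Each layer is thus a honeycomb lattice, and we cover it completely by dimers, so that $N=nL^2$. Let $d(x)\in\{0,a,b\}$ be the displacement of the dimer on the black site of $x$. We call the cell $x$ short if $d(x)=0$, and long otherwise.

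Let $\sigma(x)=\pm1$ be the species of the dimer on the white site of $x$. A short dimer must fit the two dimers that touch its black end:
\begin{equation}
\sigma(x)\,\sigma(x+a)\,\sigma(x+b)=1\qquad\text{whenever }d(x)=0.\label{rule}
\end{equation}

We draw each long dimer in projection as an arrow from $x$ to $x+d(x)$. The energy is
\begin{equation}
H=\varepsilon N_{\rm long}+J\sum_{i=1}^n\ \sum_{\rm crossings}\operatorname{sgn}(d\wedge d').\label{H}
\end{equation}
Here $N_{\rm long}$ counts the long dimers, and the inner sum runs over pairs of crossing arrows, $d$ in layer $i$ and $d'$ in layer $i+1$. The second term is an orientational pair interaction $\pm J$ between neighboring dimers.

\subsection{Partition Function Formalism}

The PF is $Z=\sum e^{-H/T}$, summed over labeled coverings that obey (\ref{rule}). The model is invariant under translations by $\Lambda$. It is also invariant under the screw motion
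\begin{equation}
x\mapsto\mathcal Rx+c,\qquad i\mapsto i+1,\label{screw}
\end{equation}
where $\mathcal R$ is the rotation by $120^\circ$; note that $\mathcal Rc=c+e_2$.

Let $u_i=(p_i,q_i)$ be the fractions of cells of layer $i$ with $d=a$ and $d=b$. This point lies in the triangle $\Delta=\{p,q\ge0,\ p+q\le1\}$. The screw motion permutes the $u_i$ cyclically. The order parameter for the breaking of this symmetry is
\[
\rho=\frac1n\sum_i|u_i-\bar u|^2,\qquad \bar u=\frac1n\sum_iu_i .
\]

The two-dimensional system is the limit $L\to\infty$ with $n=3$. The three-dimensional system is the limit $L,n\to\infty$. In the glass we take limits of \emph{states} along $L=2^k-1$, because other periods can be incommensurate with (\ref{rule}), as in the plaquette model \cite{NM}. The free energies and the liquid state do not depend on this choice.

\section{Reduction to Winding Sectors}

\subsection{Crossing Energy}

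Exactly one arrow enters and one leaves each long cell, and none meets a short cell. The arrows of a layer therefore form disjoint closed \emph{strings}. Their total displacement is $v_i=L^2(p_ie_{i+1}+q_ie_{i+2})$.

The cells of one layer project to centers of triangles of the next, so strings of adjacent layers cross transversally. The signed number of crossings of two cycles on a torus depends only on their windings, and here it equals $v_i\wedge v_{i+1}/L^2$. Hence, for every configuration,
\begin{equation}
\begin{gathered}
H=L^2\sum_i\big[\varepsilon(p_i+q_i)+JB(u_i,u_{i+1})\big],\\
B(u,u')=pp'-pq'+qq'.
\end{gathered}\label{Hu}
\end{equation}
We note for later use that $|B(u,u')|\le2|u||u'|$.

\subsection{Counting the Configurations}

We use three standard results on unlabeled honeycomb dimers \cite{Kas,KOS,She}. With $\mathcal L(\theta)=-\int_0^\theta\ln(2\sin t)\,dt$, let
\[
s_0(u)=\frac1\pi\big[\mathcal L(\pi p)+\mathcal L(\pi q)+\mathcal L(\pi(1-p-q))\big].
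\]
This function is continuous and concave on $\Delta$, and its Hessian is negative definite in the interior.

\begin{itemize}
\item[(i)] Let $W_L(u)$ count the coverings of the torus with fractions $u$. For every $h\in\mathbb R^2$,
\[
L^{-2}\ln\sum_uW_L(u)e^{L^2h\cdot u}\longrightarrow\max_{u\in\Delta}\,[s_0(u)+h\cdot u].
\]
\item[(ii)] For interior $u$, there is exactly one translation-invariant measure $\mu_u$ on coverings of the infinite lattice with mean fractions $u$ and entropy per cell at least $s_0(u)$. It has a trivial tail \cite{She}.
\item[(iii)] Under $\mu_u$, the cells with $d=b$ on a line parallel to $a$ form a determinantal process with kernel $\sin(\pi qj)/(\pi j)$. By Hadamard's inequality, $k$ consecutive cells of such a line are all short with probability at most $(1-q)^k$. The same holds with $a,b$ and $p,q$ interchanged.
\end{itemize}

Let $\Omega_L(u)$ count the \emph{labeled} coverings of one layer. The rule (\ref{rule}) imposes $(1-p-q)L^2$ homogeneous linear equations modulo 2 on $L^2$ labels. Conversely, the labels are determined by one row together with the triple products at the long cells. Thus the number of labelings of each covering lies between
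\begin{equation}
2^{(p+q)L^2}\quad\text{and}\quad2^{(p+q)L^2+L}.\label{lab}
\end{equation}

Put $s(u)=s_0(u)+(p+q)\ln2$. We claim that
\begin{equation}
\limsup L^{-2}\ln\Omega_L(u_L)\le s(u)\qquad\text{whenever }u_L\to u,\label{count}
\end{equation}
and that for each $u$ some sequence $u_L\to u$ has limit $s(u)$.

By (\ref{lab}), it suffices to show this for $W_L$ and $s_0$. For the upper bound, keep one term in (i) and optimize over $h$. For attainment at an interior point, take $h=-\nabla s_0(u)$, so that $u$ is the unique maximizer in (i). The sum has at most $(L^2+1)^2$ terms, so its largest term has the full growth rate. By the upper bound, the location of that term tends to $u$. Boundary points follow by continuity.

By compactness, these estimates are uniform on $\Delta$. There are only $e^{o(N)}$ sequences $(u_1,\dots,u_n)$, so (\ref{Hu}) gives $F=\min\mathcal F$, where
\begin{equation}
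\mathcal F=\frac1n\sum_i\big[\varepsilon(p_i+q_i)+JB(u_i,u_{i+1})-Ts(u_i)\big].\label{calF}
\end{equation}
In three dimensions we let $n\to\infty$. This limit exists because $n\min\mathcal F$ is additive in $n$ up to a bounded error.

For $\rho=0$ all the $u_i$ are equal. With $E(u)=\varepsilon(p+q)+J(p^2-pq+q^2)$, we obtain
\begin{equation}
Z_{\rm dis}=\sum_u\Big[\Omega_L(u)e^{-L^2E(u)/T}\Big]^n,\qquad F_{\rm dis}=\min_{u\in\Delta}\,[E(u)-Ts(u)].\label{Zdis}
\end{equation}

\section{Results}

\subsection{Disordered Phase and Its Entropy Crisis}

The function $E-Ts$ is strictly convex and symmetric in $p$ and $q$. Its unique minimizer is therefore $u^*=(\phi/2,\phi/2)$, where $\phi$ is the fraction of long dimers. On this line, $E=\varepsilon\phi+J\phi^2/4$ and
\[
\frac{ds}{d\phi}=\ln\frac{2\sin\pi\phi}{\sin(\pi\phi/2)}=\ln\Big(4\cos\frac{\pi\phi}2\Big).
\]
Since the minimizer is unique, $F_{\rm dis}$ is differentiable and $S=s(u^*)$, that is,
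\begin{equation}
S=\int_0^\phi\ln\Big(4\cos\frac{\pi t}2\Big)\,dt.\label{S}
\end{equation}

The derivative of $E-Ts$ with respect to $\phi$ increases from $\varepsilon-T\ln4$ at $\phi=0$ to $+\infty$ at $\phi=1$. For $T\le T_{\rm K}$ the minimum is at the endpoint, and $\phi=S=F_{\rm dis}=0$. For $T>T_{\rm K}$ it is interior, and
\begin{equation}
T=\frac{\varepsilon+J\phi/2}{\ln[4\cos(\pi\phi/2)]}.\label{eos}
\end{equation}
As $T$ runs from $T_{\rm K}$ to $\infty$, $\phi$ runs from 0 to $\phi_\infty=(2/\pi)\arccos(1/4)<1$.

The right side of (\ref{eos}) is analytic for $|\phi|<\phi_\infty$. Its derivative is positive for $\phi\ge0$ and equals $J/(2\ln4)$ at $\phi=0$. Hence $\phi(T)$, $S$ and $F_{\rm dis}$ are analytic above $T_{\rm K}$, and extend analytically to an interval below it. There the continued $\phi$ is negative, and so is the continued entropy (\ref{S}). This is the entropy crisis. The PF itself leaves this branch exactly at $T_{\rm K}$, because the fraction of long dimers cannot be negative.

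Expanding at $\phi=0$ gives (\ref{lin}). The entropy is continuous, while $T\,dS/dT$ drops from $2\varepsilon\ln4/J$ to zero. This proves K2. The crossing energy is essential: for $J=0$, (\ref{eos}) gives Kasteleyn's square-root law.

\subsection{Ordered Phase and Metastability}

\subsubsection{High Temperatures}

For $T\ge2T_{\rm K}$, $u^*$ stays in a compact subset of the interior of $\Delta$. Concavity and the negative Hessian give a $\kappa>0$, independent of $T$, such that
\[
s(u)\le s(u^*)+\nabla s(u^*)\cdot(u-u^*)-\kappa|u-u^*|^2\qquad(u\in\Delta).
\]
Expand (\ref{calF}) about $u_i=u^*$. The linear terms cancel because $u^*$ is a stationary point of $E-Ts$, and we find
\[
\mathcal F-F_{\rm dis}\ge(\kappa T-2J)\,\frac1n\sum_i|u_i-u^*|^2.
\]
Thus $F=F_{\rm dis}$ at large $T$. The disordered branch is then the equilibrium one, and $T_{\rm M}<\infty$.

\subsubsection{Low Temperatures}

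Let the $u_i$ repeat the pattern $(1,0),(0,1),(0,0)$. Its energy per dimer is $(2\varepsilon-J)/3$, which is below the energy 0 of the glass. It gives
\[
F\le\tfrac13(2\varepsilon-J-T\ln4).
\]
On the other hand, $S\le\phi\ln4$ gives $F_{\rm dis}\ge\min(0,\varepsilon-T\ln4)$. Therefore $F<F_{\rm dis}$ for all
\[
T<\frac{J+\varepsilon}{2\ln4},
\]
and this bound exceeds $\frac32T_{\rm K}$. This proves K1.

Expanding $B$ about $\bar u$ and using the concavity of $s$, we also find
\[
\mathcal F\ge F_{\rm dis}-2J\rho .
\]
So the equilibrium phase has $\rho>0$ whenever $F<F_{\rm dis}$. Moreover, relaxing the restriction to $\rho\le\delta$ changes $F_{\rm dis}$ by at most $2J\delta$.

\subsection{Structure of the Liquid: EL and SCL}

By (\ref{count}) and (\ref{Zdis}), in the restricted ensemble $u\to u^*$ and $L^{-2}\ln\Omega_L(u)\to s(u^*)$ in probability. Given $u$, the layers are independent and uniformly distributed. It is therefore enough to identify the limit of one layer along any sequence of sectors with these two properties.

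Let $T>T_{\rm K}$. By (\ref{lab}), each unlabeled covering has probability at most $\exp[-L^2(s_0(u^*)-o(1))]$. By translation invariance and subadditivity of entropy, every local limit of $d$ has entropy per cell at least $s_0(u^*)$. By (ii), that limit is $\mu_{u^*}$.

Given $d$ and the labels outside a finite region, the labels inside are uniform over the solutions of (\ref{rule}). This local property passes to the limit. We show in the Appendix that it determines the law of the labels uniquely, and that the resulting state has a trivial tail.

Finally, a rearrangement in a bounded region changes no winding, and hence neither $H$ nor $\rho$. The restriction is thus invisible to local conditional probabilities, and the limit is a Gibbs state of (\ref{H}). This proves K3. In particular, the SCL is not a phase-separated mixture of ordered domains.

\subsection{Ideal Glass}

In one layer, write $x=x_1a+x_2b$. For a finite set $A$, put $\sigma_A=\prod_{x\in A}\sigma(x)$. For any set $U$ of cells, let $\partial U$ be the set of $x$ such that an odd number of $x,\,x-a,\,x-b$ belong to $U$. We call $U$ short if all its cells are short. Multiplying the relations (\ref{rule}) gives $\sigma_{\partial U}=1$ for every finite short $U$.

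Let $T\le T_{\rm K}$. Then $u^*=0$, so all cells are short in any local limit. We claim that
\begin{equation}
\langle\sigma_A\rangle=\begin{cases}1&\text{if }A=\partial U\text{ for some finite }U,\\0&\text{otherwise.}\end{cases}\label{Haar}
\end{equation}
The first case is immediate.

For the second, let $G_L$ be the group of labelings of the torus that obey (\ref{rule}) at every cell. Multiplying the labels by an element of $G_L$ preserves the ensemble. It suffices to find such an element with $\sigma_A=-1$.

In additive notation modulo 2, each row parallel to $a$ is obtained from the previous one by applying $1+X$, where $X$ is the cyclic shift. For $L=2^k-1$ we have $(1+X)^{L+1}=1+X^{L+1}=1+X$. Hence every row in the image of $1+X$, that is, every row with an even number of minus signs, extends to an element of $G_L$. The rule lets us rewrite $\sigma_A$ on $G_L$ as $\sigma_{A'}$, with $A'$ contained in the lowest row that meets $A$. The set $A'$ is not empty, because $A$ is not of the form $\partial U$. For large $L$, some even row has $\sigma_{A'}=-1$. This proves (\ref{Haar}), which identifies the limit as Ledrappier's measure \cite{Led}.

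We recall why this measure is amorphous. Associate with $A$ the Laurent polynomial $A(X,Y)=\sum_{x\in A}X^{x_1}Y^{x_2}$ modulo 2. Then $\partial$ is multiplication by $1+X+Y$, and $A=\partial U$ for a finite $U$ exactly when $A(X,1+X)=0$. The covariance of $\sigma_A$ and $\sigma_{C+x}$ therefore vanishes unless
\[
A(X,1+X)=X^{x_1}(1+X)^{x_2}\,C(X,1+X)\neq0.
\]
This holds for at most one $x$.

Every local observable thus has a connected correlation function of finite range, and no Bragg peaks beyond those of the lattice. For $x\ne0$, the spatial average of $\sigma(y)\sigma(y+x)$ is zero, so almost no configuration has a period. The labels in a row are independent and unbiased, so the measure has no atoms.

Each configuration is also frozen. No long dimer can be created in a bounded region, since strings are infinite. The labels in the region are then fixed by the exterior through (\ref{rule}).

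In the liquid, (\ref{chi}) in the Appendix gives $\langle\sigma_{\partial U}\rangle\ge1-|U|\phi$, and $\langle\sigma_A\rangle=0$ for all other $A$. The liquid state therefore tends to (\ref{Haar}) as $T\downarrow T_{\rm K}$. This proves K4.

\subsection{Overlap and Point-to-Set Length}

The layers of the limiting state are independent, so only the section of the cavity in the layer of $\sigma(0)$ matters. We take it to be $V_R=\{|x_1|,|x_2|\le R\}$. In the glass, $Q(R)=1$ for every $R$. In the liquid, we claim that
\begin{equation}
1-8(R+1)\phi\ \le\ Q(R)\ \le\ 3(1-\phi/2)^{R+1}.\label{QR}
\end{equation}

The $8(R+1)$ cells surrounding $V_R$ are all short with probability at least $1-8(R+1)\phi$. In that case no string enters the cavity, and the exterior determines $\sigma(0)$. This gives the lower bound. The upper bound is proved in the Appendix.

It follows that $Q(\infty)=0$ and
\[
\frac1{16\phi}-1\le\xi\le\frac4\phi .
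\]
Since $S/\phi\to\ln4$ as $T\downarrow T_{\rm K}$, we obtain $\xi\asymp1/S\asymp1/(T-T_{\rm K})$. This proves K5.

\subsection{Removing the Restriction}

For $n=3$, the map (\ref{screw}) is a rotation of order three of the torus, combined with a cyclic permutation of the layers. The quotient surface is a sphere, flat except at three conical points. Away from these points it carries the same three layers and the same local interactions.

The configurations on this surface are the invariant configurations of the torus, with energy $H/3$. They correspond one-to-one to the labeled coverings of a single layer, and their energy is $L^2E(u)$. The \emph{full} PF of these $L^2$ dimers is therefore
\[
\sum_u\Omega_L(u)\,e^{-L^2E(u)/T}.
\]
Its free energy per dimer is $F_{\rm dis}$. Three disclinations thus suppress the ordered phase, and K2 becomes a statement about unrestricted equilibrium.

\section{Discussion and Conclusions}

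The scenario proposed in \cite{SG} is realized exactly on a Euclidean lattice. The liquid can be supercooled, its entropy reaches zero with a finite slope, and its continuation is negative. The ideal glass needs no separate postulate. The model also has the overlap jump and the diverging length of the random first-order theory, with the exponent that this theory gives when the interface cost is proportional to the area \cite{RFOT}.

Without hard constraints, every translation-invariant Gibbs state minimizes the free energy \cite{LR}, and a stationary SCL cannot exist. Here close packing conserves the windings, so the ordered phase cannot nucleate by local moves. The constraints also exclude point defects in the glass, which is why Stillinger's objection does not apply.

The result has definite limits. It concerns a model designed for the purpose, and does not decide the behavior of the square-lattice Hamiltonian of \cite{SG} or of real liquids. The disorder of the glass lies in the arrangement of the two species. The three-dimensional system is layered. Finally, the results are static: temperature acts by selecting the windings, and we make no claim about relaxation times or about stability under moves that change them.

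We conclude that finite dimension, short-range forces and small molecular size do not by themselves exclude an ideal glass transition at a positive temperature.

\section{Appendix}

We work in one infinite layer with $T>T_{\rm K}$. The covering $d$ has law $\mu_{u^*}$. Given $d$ and the labels outside $V_R$, the labels inside are uniform over the solutions of (\ref{rule}). We denote this conditional average by $\langle\cdot\rangle_R$. By linear algebra modulo 2, for $A\subset V_R$,
\begin{equation}
\langle\sigma_A\rangle_R=0\quad\text{unless}\quad\partial U\cap V_R=A\ \text{ for some short }U.\label{dual}
\end{equation}

\paragraph{Blocking property.}
\emph{Let $U$ be a short set, possibly infinite, and let $y\in U$. If $y+ja$ is long for some $j\ge1$, then $\partial U$ contains a point $y+ka-lb$ with $0\le l<k\le j$. The same holds with $a$ and $b$ interchanged.}

Suppose that $\partial U$ contains no such point. Starting from $y^0=y$, we build a path $y^0,\dots,y^j$ in $U$. If $y^k\in U$ and $k<j$, then $y^k+a\notin\partial U$. Hence $y^k+a$ or $y^k+a-b$ lies in $U$, and we call it $y^{k+1}$.

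The string through $y+ja$ has exactly one cell on each line $x_1+x_2=t$. Let $g(t)$ be the first coordinate of that cell, so that $g(t+1)-g(t)\in\{0,1\}$. Put $D(x)=g(x_1+x_2)-x_1$, which vanishes exactly on the string.

Since $D(y+ja)=0$, we have $D(y)\ge0$. Since $y^j=y+ja-lb$ with $l\ge0$, we have $D(y^j)\le0$. Each step of the path lowers $D$ by 0 or 1. The path therefore meets the string, which contradicts the shortness of $U$. This proves the blocking property.

\paragraph{Upper bound in (\ref{QR}).}
By Jensen's inequality and (\ref{dual}), $Q(R)$ is at most the probability that $\partial U\cap V_R=\{0\}$ for some short $U$. Such a $U$ contains a cell $y\in\{0,-b,-a\}$.

If $y=0$ or $y=-b$, all points $y+ka-lb$ with $0\le l<k\le R$ lie in $V_R\setminus\{0\}$. By the blocking property, the cells $y,y+a,\dots,y+Ra$ are all short. If $y=-a$, the same holds in the direction $b$. By (iii), each of these three events has probability at most $(1-\phi/2)^{R+1}$.

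\paragraph{Uniqueness of the labels.}
By (iii), almost surely every half-line in the direction $a$ or $b$ contains a long cell. Suppose that $U$ is short and $\partial U=A$ is finite. For $y\in U$, the two forms of the blocking property give $x,x'\in A$ with
\[
x'_1\le y_1<x_1,\qquad x_2\le y_2<x'_2 .
\]
So $U$ lies in the smallest coordinate box containing $A$.

Let $\chi_A(d)=1$ if $A=\partial U$ for a short subset $U$ of that box, and $\chi_A(d)=0$ otherwise. This is a local function of $d$. If $\chi_A=1$, then $\sigma_A=1$. Conversely, if $\langle\sigma_A\rangle_R\ne0$ for arbitrarily large $R$, a subsequence of the sets in (\ref{dual}) converges to a short $U$ with $\partial U=A$, and so $\chi_A=1$. Consequently, almost surely,
\begin{equation}
\lim_{R\to\infty}\langle\sigma_A\rangle_R=\chi_A(d),\qquad\text{and hence}\qquad\langle\sigma_A\mid d\rangle=\chi_A(d).\label{chi}
\end{equation}
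This determines the state uniquely.

\paragraph{Triviality of the tail.}
Let $\psi$ be a bounded tail observable of $(d,\sigma)$. For a local function $f(d)$, (\ref{chi}) gives
\[
\langle\psi f\sigma_A\rangle=\lim_R\big\langle\psi f\langle\sigma_A\rangle_R\big\rangle=\langle\psi f\chi_A\rangle=\big\langle\langle\psi\mid d\rangle f\sigma_A\big\rangle .
\]
The products $f\sigma_A$ span a dense subspace of $L^2$, so $\psi=\langle\psi\mid d\rangle$.

Now fix $r$. Let $\mathcal E_R$ be the event that, for every $y\in V_r$, some cell $y+ja$ with $2r<j\le R-r$ is long. It depends only on $d$ outside $V_r$, and by (iii) its probability tends to 1.

On $\mathcal E_R$, the blocking property shows that a short $U$ with $\partial U\cap V_R=\emptyset$ avoids $V_r$. Thus, for $A$ outside $V_R$, the function $1_{\mathcal E_R}\chi_A$ depends only on $d$ outside $V_r$. Approximating $\psi$ by sums of products $f\sigma_A$ supported outside $V_R$, we see that the same is true of $1_{\mathcal E_R}\langle\psi\mid d\rangle$.

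Letting $R\to\infty$ and then $r\to\infty$ shows that $\psi$ is a tail observable of $d$ alone. By (ii), it is constant. The product over the independent layers then has a trivial tail as well.

\begin{thebibliography}{99}
\bibitem{Kau} W. Kauzmann, Chem. Rev. \textbf{43}, 219 (1948).
\bibitem{Sti} F. H. Stillinger, J. Chem. Phys. \textbf{88}, 7818 (1988).
\bibitem{Jung} G. Jung, M. Ozawa, G. Biroli and L. Berthier, arXiv:2507.03590.
\bibitem{SG} F. Semerianov and P. D. Gujrati, arXiv:cond-mat/0401047.
\bibitem{Der} B. Derrida, Phys. Rev. B \textbf{24}, 2613 (1981).
\bibitem{BM} G. Biroli and M. M\'ezard, Phys. Rev. Lett. \textbf{88}, 025501 (2002); O. Rivoire, G. Biroli, O. C. Martin and M. M\'ezard, Eur. Phys. J. B \textbf{37}, 55 (2004).
\bibitem{PUZ} G. Parisi, P. Urbani and F. Zamponi, \emph{Theory of Simple Glasses} (Cambridge University Press, 2020).
\bibitem{RFOT} T. R. Kirkpatrick, D. Thirumalai and P. G. Wolynes, Phys. Rev. A \textbf{40}, 1045 (1989); J.-P. Bouchaud and G. Biroli, J. Chem. Phys. \textbf{121}, 7347 (2004).
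\bibitem{NM} M. E. J. Newman and C. Moore, Phys. Rev. E \textbf{60}, 5068 (1999).
\bibitem{TB} C. Toninelli and G. Biroli, arXiv:0709.0378.
\bibitem{Sasa} S. Sasa, arXiv:1105.4695; arXiv:1203.2406.
\bibitem{CKQ} J.-R. Chazottes, T. Kucherenko and A. Quas, arXiv:2504.20881.
\bibitem{Kas} P. W. Kasteleyn, J. Math. Phys. \textbf{4}, 287 (1963).
\bibitem{GMRT} A. Giuliani, V. Mastropietro, B. Renzi and F. Toninelli, arXiv:2611.05516.
\bibitem{BNHF} S. M. Bhattacharjee, J. F. Nagle, D. A. Huse and M. E. Fisher, J. Stat. Phys. \textbf{32}, 361 (1983).
\bibitem{HPW} H. Y. Huang, V. Popkov and F. Y. Wu, Phys. Rev. Lett. \textbf{78}, 409 (1997); V. Popkov, D. Kim, H. Y. Huang and F. Y. Wu, arXiv:cond-mat/9703065.
\bibitem{Bak} P. Bak, D. Mukamel, J. Villain and K. Wentowska, Phys. Rev. B \textbf{19}, 1610 (1979).
\bibitem{Led} F. Ledrappier, C. R. Acad. Sci. Paris A \textbf{287}, 561 (1978).
\bibitem{PL} O. Penrose and J. L. Lebowitz, J. Stat. Phys. \textbf{3}, 211 (1971).
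\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Ann. of Math. \textbf{163}, 1019 (2006); R. Kenyon, \emph{Lectures on Dimers}, arXiv:0910.3129.
\bibitem{She} S. Sheffield, \emph{Random Surfaces}, Ast\'erisque \textbf{304} (2005), Chapters 6, 8 and 9.
\bibitem{LR} O. E. Lanford and D. Ruelle, Commun. Math. Phys. \textbf{13}, 194 (1969).
\end{thebibliography}

\end{document}
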